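\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Complete Classification of Wedge Product Entanglement Monotones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The squared areas and volumes spanned by the post-measurement vectors of a pure state can be added with weights to quantify entanglement. We determine, in every dimension $d$, exactly which weights give an entanglement monotone. For nonnegative weights they form a polyhedral cone cut out by $d-2$ explicit inequalities. The two qutrit measure of Mahanti, Dutta and Panigrahi lies outside this cone, and we give a local measurement that increases it on average. The cone contains an optimal measure, $\sum_k C_k^k/[k(k-1)]$, where the $C_k$ are Gour's concurrences. Among all wedge product monotones, it separates every Schmidt rank class from the maximally entangled state by the widest margin. We also classify the multiparty sums with nonnegative weights that are monotones in all local dimensions. Finally, every nonnegative choice of weights that gives a monotone in all dimensions is shown to be subadditive, and hence to obey the entanglement polygon inequalities.
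\end{abstract}
\maketitle

\section{Introduction}
Entanglement cannot be created by local operations and classical communication (LOCC), which makes it a resource for communication between distant parties \cite{Horodecki}. A measure of this resource should therefore be a monotone: its average must not grow under LOCC \cite{Vidal}. Geometric constructions supply many attractive candidates, but their monotonicity is not automatic. The area of the concurrence triangle, for example, fails this test \cite{Ge}.

The concurrence of two qubits \cite{Hill} was extended to qudits by Rungta et al.\ \cite{Rungta}. Bhaskara and Panigrahi expressed it through the areas spanned by the post-measurement vectors \cite{Bhaskara}. Mahanti, Dutta and Panigrahi added the higher volumes, and proposed weighted sums of squared wedge products for two qutrits, two qudits and many parties \cite{MDP}. Each term of such a sum is an elementary symmetric polynomial $e_k$ of the Schmidt coefficients. The $e_k$ do not increase under deterministic conversions \cite{Barnum}, and their roots $e_k^{1/k}$ are monotones \cite{Gour}, though for $k\ge3$ they vanish on some entangled states. The unweighted sum of all $e_k$ is the Gramian volume studied by Gielerak \cite{Gielerak}, and the joint range of $e_2,e_3$ for qutrits is considered in Ref.~\cite{Jana}. Polynomial measures are of current interest because they can be evaluated on finitely many copies of a state, and they give monotones when they are concave \cite{Cleemput}.

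Concavity is the difficult point. Lachaume asked when the $p$-th root of a degree $p$ combination of the $e_k$ is concave on the positive orthant, and settled $p=2$ \cite{Lachaume}. G\"orlach, Riener and Wei{\ss}er reduced the convexity of a symmetric polynomial to positivity problems in fewer variables \cite{GRW}. To our knowledge, the combinations of the $e_k$ that are entanglement monotones have not been determined before.

In this work, we determine all of them. The main step is a reduction theorem: for nonnegative weights, it is enough to test one direction at each maximally entangled state of lower Schmidt rank. Its proof extends to Hessians an argument used by Keilson for extrema \cite{Keilson,KKR}. The classification leads to a single optimal measure in each dimension. It also shows that the proposed two qutrit measure of Ref.~\cite{MDP} is not a monotone, while the unweighted qudit and multiparty measures proposed there are.

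Section \ref{sec2} fixes the notation and treats the two qutrit measure. The reduction theorem is proved in Section \ref{sec3} and the classification in Section \ref{sec4}. Section \ref{sec5} derives the optimal measure and relates it to the entanglement classes. Multiparty systems and subadditivity are treated in Section \ref{sec6}.

\section{Two qutrit entanglement measure}\label{sec2}
Write a bipartite pure state as $\ket{\psi}=\sum_{i=1}^d\ket{i}_A\ket{\eta_i}_B$. The Gram matrix of the post-measurement vectors $\ket{\eta_i}$ is the transpose of the reduced state $\rho_A$. Squared wedge products are its principal minors, so
\begin{equation}
\sum_{i_1<\dots<i_k}\big\|\ket{\eta_{i_1}}\wedge\dots\wedge\ket{\eta_{i_k}}\big\|^2=e_k(\lambda).
\end{equation}
Here $\lambda$ is the spectrum of $\rho_A$, a point of the probability simplex $\Delta_d$. A \emph{wedge measure} is a sum
\begin{equation}
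E_w=\sum_{k=2}^d w_k\,e_k(\lambda)
\end{equation}
with real weights $w_k$. We write $E_w(\lambda)$ or $E_w(\rho_A)$ as convenient. The maximally entangled state of Schmidt rank $r$ has the spectrum $u_r=(1/r,\dots,1/r,0,\dots,0)$.

We call $E_w$ a \emph{monotone} if its average does not increase when LOCC turns a pure state into an ensemble of pure states. This holds if and only if $E_w$ is concave on $\Delta_d$, and its convex roof is then a monotone on mixed states \cite{Vidal}. Necessity is explicit. If $\lambda=p\mu+(1-p)\nu$, then the Kraus operators $\mathrm{diag}\sqrt{p\mu_i/\lambda_i}$ and $\mathrm{diag}\sqrt{(1-p)\nu_i/\lambda_i}$ on the Schmidt support produce $\mu$ and $\nu$ with probabilities $p$ and $1-p$.

The two qutrit measure of Ref.~\cite{MDP} is $E_G=2e_2+9e_3$. Its monotonicity is inferred there from local unitary invariance, which does not account for measurements. Consider
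\begin{equation}
\ket{\psi}=\frac{\sqrt{22}\ket{11}+\ket{22}+\ket{33}}{\sqrt{24}},\qquad E_G=\frac{131}{768}.
\end{equation}
Let Alice measure with the Kraus operators $\mathrm{diag}(\sqrt{6/11},0,0)$ and $\mathrm{diag}(\sqrt{5/11},1,1)$. Each outcome has probability $1/2$. The first leaves a product state. The second leaves the spectrum $(10,1,1)/12$, for which $E_G=11/32$. The average is $132/768$, so $E_G$ is not a monotone.

\section{Geometrical reduction of monotonicity}\label{sec3}
A linear combination of $e_0=1,e_1,\dots,e_d$ is a symmetric polynomial that is affine in each variable. We first recall a classical fact \cite{Keilson,KKR}.

\begin{lemma}\label{lem}
A symmetric multi-affine polynomial attains its minimum over $\{\lambda\ge0:\sum_i\lambda_i=\mathrm{const}\}$ at a point whose nonzero coordinates are equal.
\end{lemma}
\begin{proof}
Take a minimizer of least Euclidean norm, and suppose that $\lambda_i\ne\lambda_j$ are both positive. Multiply their difference by $\tau$, keeping their sum fixed. The polynomial becomes an affine function of $\tau^2$ with a local minimum at $\tau=1$, so it is constant. Then $\tau=0$ gives a minimizer of smaller norm, a contradiction.
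\end{proof}

For a vector $v$ with $\sum_iv_i=0$, put
\begin{equation}
Q_F(\lambda,v)=\frac{d^2}{ds^2}F(\lambda+sv)\Big|_{s=0}.
\end{equation}
A polynomial $F$ is concave on $\Delta_d$ exactly when $Q_F(\lambda,v)\le0$ for all $\lambda\in\Delta_d$ and all such $v$.

\begin{theorem}\label{th1}
A symmetric multi-affine polynomial $F$ is concave on $\Delta_d$ if and only if
\begin{itemize}
\item[(a)] $\partial_1\partial_2F\ge0$ on $\Delta_d$, and
\item[(b)] $Q_F(u_r,u_d-u_r)\le0$ for $r=1,\dots,d-1$.
\end{itemize}
\end{theorem}
\begin{proof}
Both conditions are necessary, since $Q_F=-2\partial_1\partial_2F$ for $v=(1,-1,0,\dots,0)$.

Assume (a) and (b), and suppose that the maximum $\epsilon$ of $Q_F(\lambda,v)$ over $\lambda\in\Delta_d$ and unit zero-sum vectors $v$ is positive. Put $H=F+\epsilon e_2$. Since $Q_{e_2}=-\|v\|^2$, we have $Q_H\le0$ everywhere, with equality for some pair $(\lambda,v)$ with $\|v\|=1$. These pairs form a compact set. Choose one with $\|\lambda\|$ minimal.

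Fix $i\neq j$ and write
\begin{equation}
H=H_0+H_1(\lambda_i+\lambda_j)+H_2\lambda_i\lambda_j,
\end{equation}
where $H_0,H_1,H_2$ depend only on the other variables. By (a) and symmetry, $H_2(\lambda)\ge\epsilon$. Let $x=\lambda_i-\lambda_j$ and $y=v_i-v_j$. Define $(\lambda^\tau,v^\tau)$ by multiplying both $x$ and $y$ by $\tau$, keeping $\lambda_i+\lambda_j$, $v_i+v_j$ and all other coordinates fixed. On the line $\lambda^\tau+sv^\tau$, the product of the two coordinates is
\begin{equation}
\tfrac14\big[\lambda_i+\lambda_j+s(v_i+v_j)\big]^2-\tfrac14\tau^2(x+sy)^2.
\end{equation}
As $Q_H$ vanishes at $\tau=1$, it follows that
\begin{equation}\label{gamma}
Q_H(\lambda^\tau,v^\tau)=\gamma\,(\tau^2-1),\qquad
\gamma=-\frac14\frac{d^2}{ds^2}\Big[H_2(\lambda+sv)\,(x+sy)^2\Big]_{s=0}.
\end{equation}
If $\lambda_i,\lambda_j$ are both positive or both zero, then $\lambda^\tau\in\Delta_d$ for $\tau$ on either side of $1$. In these cases $Q_H\le0$ forces $\gamma=0$.

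Suppose that $\lambda_i\ne\lambda_j$ are both positive. At $\tau=1/2$ we still have $Q_H=0$ and $v^\tau\ne0$, while $\|\lambda^\tau\|<\|\lambda\|$. After normalizing $v^\tau$, this contradicts the choice of $\lambda$. Hence $\lambda=u_r$ for some $r$, up to a permutation.

Now take any $i\ne j$ with $\lambda_i=\lambda_j$. Then $x=0$, and Eq.~\eqref{gamma} gives $0=\gamma=-H_2(\lambda)y^2/2$, so $v_i=v_j$. Thus $v$ is constant on the support of $u_r$ and on its complement. Since $v$ is nonzero with zero sum, $r<d$ and $v$ is a multiple of $u_d-u_r$. Condition (b) now gives $Q_H(\lambda,v)\le-\epsilon<0$, a contradiction.
\end{proof}

\section{Monotones for bipartite qudit systems}\label{sec4}
The number $k!\,e_k(\lambda)$ is the probability that $k$ independent draws from $\lambda$ are distinct. For uniform distributions we write
\begin{equation}
\pi_k(r)=k!\,e_k(u_r)=\prod_{i=0}^{k-1}\Big(1-\frac ir\Big),\qquad
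\beta_{r,j}=\pi_j(r)-\pi_{j+1}(r)=\frac jr\,\pi_j(r).
\end{equation}
So $\beta_{r,j}$ is the birthday probability that exactly $j$ draws from $u_r$ precede the first repetition. Given the weights, define
\begin{equation}\label{Dr}
\omega_k=\frac{w_k}{(k-2)!},\qquad
\delta_j=\omega_{j+1}-\Big(1-\frac{j+1}{d}\Big)\omega_{j+2},\qquad
D_r=\sum_{j=1}^r\beta_{r,j}\,\delta_j,
\end{equation}
with $\omega_k=0$ for $k>d$.

\begin{theorem}\label{th2}
Let $d\ge3$.
\begin{itemize}
\item[(i)] For nonnegative weights, $E_w$ is a monotone if and only if $D_r\ge0$ for $r=1,\dots,d-2$. None of these inequalities is redundant.
\item[(ii)] For real weights, $E_w$ is a monotone if and only if $D_r\ge0$ for $r=1,\dots,d-1$ and
\begin{equation}\label{schur}
\sum_{k=2}^{r+2}\binom{r}{k-2}w_k\,x^{k-2}\ge0\qquad\text{for }0\le x\le\frac1r,\quad r=1,\dots,d-2.
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
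We evaluate the two conditions of Theorem \ref{th1}. We have $\partial_1\partial_2E_w=\sum_kw_ke_{k-2}(\lambda_3,\dots,\lambda_d)$, where $\lambda_3+\dots+\lambda_d$ can take any value in $[0,1]$. By Lemma \ref{lem}, condition (a) is equivalent to Eq.~\eqref{schur}.

For (b), let $M_k=k!\,e_k/\pi_k(d)$, so that $M_0=M_1=1$ on $\Delta_d$. Then
\begin{equation}
E_w=\sum_{k=2}^d\frac{c_kM_k}{k(k-1)},\qquad c_k=\pi_k(d)\,\omega_k.
\end{equation}
Since $M_k(\lambda)$ is the average of $\prod_{i\in I}(d\lambda_i)$ over the $k$-element sets $I$,
\begin{equation}
M_k\big((1-s)\lambda+su_d\big)=\sum_{j=0}^k\binom kj(1-s)^js^{k-j}M_j(\lambda).
\end{equation}
The second derivative at $s=0$ is $k(k-1)(M_k-2M_{k-1}+M_{k-2})$. Summing by parts, with $c_{d+1}=0$, gives
\begin{equation}
Q_{E_w}(\lambda,u_d-\lambda)=-\sum_{j=1}^{d-1}(c_{j+1}-c_{j+2})(M_j-M_{j+1}).
\end{equation}
Here $c_{j+1}-c_{j+2}=\pi_{j+1}(d)\,\delta_j$. Also $M_k(u_r)=\pi_k(r)/\pi_k(d)$, so
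\begin{equation}
M_j(u_r)-M_{j+1}(u_r)=\Big(1-\frac rd\Big)\frac{\beta_{r,j}}{\pi_{j+1}(d)}.
\end{equation}
Therefore $Q_{E_w}(u_r,u_d-u_r)=-(1-r/d)D_r$, which proves (ii).

For nonnegative weights Eq.~\eqref{schur} is automatic. So is the inequality with $r=d-1$, because in that case
\begin{equation}
D_r=\frac{\omega_2}{r}+\sum_{j=1}^{r-1}\beta_{r,j}\,(r-j)\Big[\frac{j+1}{jr}-\frac1{r+1}\Big]\omega_{j+2}\ge0.
\end{equation}
Finally, the forms $w_2,D_1,\dots,D_{d-2}$ depend on the weights through an invertible triangular matrix. All of $D_1,\dots,D_{d-2}$ vanish at the strictly positive weights $\omega_k=\pi_2(d)/\pi_k(d)$. A small change of these weights therefore makes any chosen $D_r$ negative while keeping the others zero.
\end{proof}

The first cases are listed in Table \ref{tab}. For qutrits the volume may carry at most three times the weight of the areas, whereas $E_G$ has the ratio $9/2$.

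As another example, take $w_k=\xi^k$ with $\xi>0$, so that $E_w=\det(1+\xi\rho_A)-1-\xi$. The sign of $\delta_j$ is that of $dj-(d-j-1)\xi$. If $\delta_1\ge0$, then all $\delta_j\ge0$. Hence this measure is a monotone exactly when $\xi\le d/(d-2)$. The unweighted qudit measure of Ref.~\cite{MDP} is the case $\xi=1$, the largest value that works in every dimension.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|}
\hline
\textbf{Dimension}&\textbf{Conditions on nonnegative weights}&\textbf{Optimal measure}\\
\hline
$3$&$w_3\le3w_2$&$e_2+3e_3$\\
\hline
$4$&$w_3\le2w_2$,\quad $w_4\le8w_2+4w_3$&$e_2+2e_3+16e_4$\\
\hline
$5$&$3w_3\le5w_2$,\quad $w_4\le5w_2+2w_3$,\quad $w_5\le45w_2+33w_3+3w_4$&$e_2+\frac53e_3+\frac{25}3e_4+125e_5$\\
\hline
all $d$&$w_3\le w_2$,\quad $w_4\le2w_2$,\quad $w_5\le9w_2+3w_3-3w_4$,\quad\dots&$e_2+e_3+2e_4+6e_5+\cdots$\\
\hline
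\end{tabular}
\caption{Wedge monotones in low dimensions. The last row is derived in Section \ref{sec6}.}
\label{tab}
\end{table}

\section{Entanglement classes and the optimal measure}\label{sec5}
Reference \cite{MDP} sorts two qutrit states into planar, orthogonal and remaining configurations of post-measurement vectors. Orthogonality depends on Alice's basis: every state has orthogonal vectors in its Schmidt basis, and mixing two of unequal length destroys this property. The invariant feature is the dimension that the vectors span, which is the Schmidt rank. A monotone attains its maximum over the states of rank at most $r$ at $u_r$. The ratio $E_w(u_r)/E_w(u_d)$ thus measures how close this class comes to maximal entanglement. We show that one measure minimizes all these ratios at once.

Gour's normalized concurrences are $C_k=M_k^{1/k}$ \cite{Gour}. Define
\begin{equation}\label{W}
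W_d=\Big(1-\frac1d\Big)\sum_{k=2}^d\frac{C_k^k}{k(k-1)}.
\end{equation}
This is the wedge measure with $\omega_k=\pi_2(d)/\pi_k(d)$. It has $w_2=1$ and $D_1=\dots=D_{d-2}=0$, so it is a monotone. Its maximum is $W_d(u_d)=(1-1/d)^2$.

We use the tree function $T(z)$, the formal power series solving $T=ze^T$. Put $t_n=n^n/n!$ and $\theta=z\,d/dz$. Lagrange inversion \cite{FS} gives, for $r\ge1$,
\begin{equation}\label{tree}
[z^r]\,T^j=t_r\beta_{r,j},\qquad [z^r]\,\frac{T^k}{1-T}=t_r\pi_k(r),\qquad
\theta T=\frac T{1-T}=\sum_{n\ge1}t_nz^n.
\end{equation}
Associate with a wedge measure the series $\Gamma(y)=\sum_{k\ge2}w_ky^k/k!$ and $a(y)=\Gamma''(y)=\sum_{k\ge2}\omega_ky^{k-2}$. By Eq.~\eqref{tree},
\begin{equation}\label{gen}
\sum_{r\ge1}t_rE_w(u_r)\,z^r=\frac{\Gamma(T)}{1-T}.
\end{equation}

\begin{theorem}\label{th3}
Let $d\ge3$. Every wedge monotone, with real weights, satisfies
\begin{equation}\label{sandwich}
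\frac{E_w(u_d)}{W_d(u_d)}\,W_d(\lambda)\ \le\ E_w(\lambda)\ \le\ w_2\,W_d(\lambda)\qquad\text{for all }\lambda\in\Delta_d.
\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{lem}, it suffices to take $\lambda=u_r$ with $2\le r\le d$. We first express $E_w(u_r)$ through the numbers $D_s$.

Applying $\theta$ to Eq.~\eqref{gen} gives $J(T)\,T/(1-T)^3$ on the right, where $J(y)=(1-y)\Gamma'(y)+\Gamma(y)$. We have $J(0)=0$ and $\theta[J(T)]=Ta(T)$. Moreover $T/(1-T)^3=\theta\,(1-T)^{-1}$ has the coefficients $K_m=mt_m$. With $A_n=[z^n]\,Ta(T)$, we obtain
\begin{equation}\label{Eur}
rt_rE_w(u_r)=\sum_{n=1}^{r-1}K_{r-n}\frac{A_n}{n}.
\end{equation}
The definition of $\delta_j$ is equivalent to
\begin{equation}
(1-y)a-\frac1d(ya)'=\Big(1-\frac1d\Big)w_2-\sum_{j\ge1}\delta_jy^j.
\end{equation}
Multiply by $y/(1-y)$ and put $y=T$. The left side becomes $(1-\theta/d)[Ta(T)]$, and $[z^s]\sum_j\delta_jT^j=t_sD_s$. Hence, for $1\le n\le d-1$,
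\begin{equation}\label{An}
\Big(1-\frac nd\Big)A_n=t_n\Big[\Big(1-\frac1d\Big)w_2-\sum_{s=1}^{d-2}t_sD_sf_s(n)\Big],
\end{equation}
where $f_s(n)=t_{n-s}/t_n$ for $n>s$ and $f_s(n)=0$ otherwise.

Let $\langle\cdot\rangle_r$ be the average over $n=1,\dots,r-1$ with weights proportional to
\begin{equation}
p_r(n)=\frac{K_{r-n}\,t_n}{n(d-n)}.
\end{equation}
Insert Eq.~\eqref{An} into Eq.~\eqref{Eur}, and divide by the same formula for $W_d$. This yields
\begin{equation}
\frac{E_w(u_r)}{W_d(u_r)}=w_2-\frac d{d-1}\sum_{s=1}^{d-2}t_sD_s\,\langle f_s\rangle_r.
\end{equation}
All $D_s$ are nonnegative by Theorem \ref{th2}, so the upper bound follows. For the lower bound it remains to show that $\langle f_s\rangle_r\le\langle f_s\rangle_d$.

We use that $t_{m+1}/t_m=(1+1/m)^m$ increases with $m$, while $K_{m+1}/K_m=(1+1/m)^{m+1}$ decreases. For $L\ge2$, Eq.~\eqref{tree} gives
\begin{equation}
S_L:=\sum_{m=1}^{L-1}\frac{t_{L-m}t_m}{m}=[z^L]\frac{T^2}{1-T}=\Big(1-\frac1L\Big)t_L.
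\end{equation}
Since $p_d(n)=t_{d-n}t_n/n$, we find, for $s<n<d$,
\begin{equation}
\langle f_s\rangle_d=\frac1{S_d}\sum_{m=1}^{d-s-1}\frac{t_{d-s-m}\,t_m}{m+s}
\le\frac{S_{d-s}}{S_d}\le\frac{t_{d-s}}{t_d}\le f_s(n).
\end{equation}
The last step holds because $t_{m+1}/t_m$ increases. Thus $g(n)=f_s(n)-\langle f_s\rangle_d$ is nonpositive for $n\le s$ and nonnegative for $s<n<d$.

Put $\kappa(n)=K_{r-n}/K_{d-n}$ for $n<r$ and $\kappa(n)=0$ otherwise. This function is nonincreasing, because $K_{m+1}/K_m$ decreases. Hence $\kappa(n)g(n)\le\kappa(s)g(n)$ for $1\le n<d$, and
\begin{equation}
\sum_{n=1}^{r-1}p_r(n)g(n)=\sum_{n=1}^{d-1}p_d(n)\kappa(n)g(n)\le\kappa(s)\sum_{n=1}^{d-1}p_d(n)g(n)=0.
\end{equation}
This is the required inequality.
\end{proof}

So $W_d$ is the largest wedge monotone among those that agree with it on two qubit states. Once all measures are scaled to have maximum one, it is the smallest. In particular, every nonzero wedge monotone is faithful, and
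\begin{equation}
\frac{E_w(u_r)}{E_w(u_d)}\ \ge\ \frac d{d-1}\sum_{k=2}^r\frac{1}{k(k-1)}\,\frac{\pi_k(r)}{\pi_k(d)}\qquad(2\le r\le d),
\end{equation}
with equality for $W_d$. For the planar class $r=2$ the bound is $[d/(2d-2)]^2$, the square of the ratio given by the areas alone. For qutrits it is $9/16$, attained by $\frac94e_2+\frac{27}4e_3$. No wedge monotone reaches the ratio $1/2$ that $E_G$ assigns to planar states.

The partial sums of Eq.~\eqref{W} also have all $\delta_j\ge0$. They form $d-1$ faithful polynomial monotones that determine $e_2,\dots,e_d$, and therefore the state up to local unitaries.

\section{Generalization to multiparty systems}\label{sec6}
The Schmidt rank across a cut grows with the system, so we now allow an infinite sequence of nonnegative weights. We call the sequence \emph{universal} if $E_w$ is a monotone for every $d$. For $n$ parties, consider
\begin{equation}\label{multi}
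E=\sum_{S|\bar S}E_{w^S}(\rho_S),
\end{equation}
where the sum runs over bipartitions and each cut has its own nonnegative weights $w^S$. The monotonicity of related multiparty concurrences, built from $e_2$ alone, was studied in Ref.~\cite{Demkowicz}.

\begin{theorem}\label{th4}
\begin{itemize}
\item[(i)] Nonnegative weights are universal if and only if
\begin{equation}\label{univ}
\sum_{j=1}^r\beta_{r,j}\,(\omega_{j+1}-\omega_{j+2})\ge0\qquad\text{for all }r\ge1.
\end{equation}
The measure $W_\infty=\sum_{k\ge2}(k-2)!\,e_k$ is universal. Every universal $E_w$ satisfies $E_w\le w_2W_\infty$ and $\sum_kw_k/k!\le w_2$.
\item[(ii)] The sum \eqref{multi} is a monotone for all finite local dimensions if and only if every $w^S$ is universal.
\end{itemize}
\end{theorem}
\begin{proof}
(i) For fixed $r$, the number $D_r$ decreases to the left side of Eq.~\eqref{univ} as $d\to\infty$. The criterion thus follows from Theorem \ref{th2}, and $W_\infty$ meets it because all its $\omega_k$ equal one. Letting $d\to\infty$ in Theorem \ref{th3} gives $E_w\le w_2W_\infty$. Since $k!\,e_k\le1$, we have $W_\infty\le\sum_k1/[k(k-1)]=1$. Evaluating at $u_L$ and letting $L\to\infty$ gives $\sum_kw_k/k!\le w_2$.

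(ii) An $n$-party LOCC protocol is also an LOCC protocol across each cut, so the condition is sufficient.

Conversely, let $E$ be a monotone. If only the parties $i,j$ are entangled, then $E$ is the wedge measure whose weights are the sum of $w^S$ over the cuts that separate them. This sum is therefore universal. By (i), $\sum_kw_k^S/k!$ is finite for every cut.

Now fix a cut, with $i\in S$ and $j\in\bar S$, and let $i,j$ share an arbitrary pure state $\psi$. In additional registers, give the parties of $S$ an $L$-level GHZ state, and the parties of $\bar S$ another one. A side with a single party needs none. The term of $S|\bar S$ is unchanged. Every other cut $S'|\bar S'$ splits $S$ or $\bar S$, so its Schmidt coefficients are at most $1/L$. The union bound gives $1-\binom k2/L\le k!\,e_k\le1$ across that cut. By dominated convergence, its term tends to the constant $\sum_kw_k^{S'}/k!$ as $L\to\infty$, independently of $\psi$.

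Apply the monotonicity of $E$ to the two-outcome measurements on $\psi$ described in Section \ref{sec2}, and let $L\to\infty$. The constants cancel, and we conclude that $E_{w^S}$ is concave in every dimension.
\end{proof}

The unweighted multiparty measure of Ref.~\cite{MDP} is therefore a monotone. The largest universal measure has a simple meaning. If $N$ draws from $\lambda$ precede the first repetition, then $W_\infty=1-\mathbb E[1/N]$. The same expectation occurs in the study of connected random mappings \cite{Ross}.

The area term $e_2$ is proportional to the linear entropy, which is subadditive \cite{Audenaert}. A single higher term $e_k$ is not, since it can vanish on both marginals of a state without vanishing on the state. Universality turns out to be enough to restore this property.

\begin{theorem}\label{th5}
If $w$ is universal, then every finite-dimensional density matrix $\rho_{AB}$ satisfies
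\begin{equation}
E_w(\rho_{AB})\le E_w(\rho_A)+E_w(\rho_B).
\end{equation}
\end{theorem}
\begin{proof}
For a power series $g$, write $E[g]=\sum_{k\ge2}g^{(k-2)}(0)\,e_k$, so that $E_w=E[a]$. By Eq.~\eqref{tree}, the criterion \eqref{univ} says that $b(T(z))$ has nonnegative coefficients, where $b(y)=a(0)-(1-y)a(y)$.

\emph{Step 1: $E[b']\ge0$ for universal weights.} Since $b(0)=0$, the series $\Gamma$ of the measure $E[b']$ is $\int_0^yb$. Then $\theta[\Gamma(T)]=b(T)\,T/(1-T)$ has nonnegative coefficients, and so does $\Gamma(T)/(1-T)$. By Eq.~\eqref{gen}, $E[b']$ is nonnegative at every $u_r$. Lemma \ref{lem} extends this to all probability vectors.

\emph{Step 2: splitting one probability.} Let $0<x\le1$, let $q$ be a probability vector, and let $\mu\ge0$ have total mass $1-x$. We claim that
\begin{equation}\label{split}
E_w(\mu,xq)-E_w(\mu,x)\le xE_w(q),
\end{equation}
where the comma denotes concatenation. By Theorem \ref{th4}(i), the series $a$ converges for $|y|<1$, so we may define
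\begin{equation}
a_x(y)=x\,a(1-x+xy).
\end{equation}
Expand each $e_m(\mu,xq)$ in the $e_k(q)$. The terms $k=0,1$ add up to $e_m(\mu,x)$. Using $e_l(\mu)\le(1-x)^l/l!$, we get
\begin{align}
E_w(\mu,xq)-E_w(\mu,x)&=\sum_{k\ge2}x^ke_k(q)\sum_{l\ge0}w_{k+l}\,e_l(\mu)\nonumber\\
&\le\sum_{k\ge2}x^ke_k(q)\,a^{(k-2)}(1-x)=xE[a_x](q).\label{dust}
\end{align}
For $\mu=(1-x)u_L$, the left side converges to the right side as $L\to\infty$, by monotone convergence. The left side is concave in $q$. Hence $E[a_x]$ is concave in every dimension, and its nonnegative weights are universal.

Put $b_x(y)=a_x(0)-(1-y)a_x(y)$. Direct differentiation gives $x\,\partial_xa_x=\partial_yb_x$. Step 1, applied to $a_x$, now yields
\begin{equation}
x\,\partial_xE[a_x](q)=E[\partial_yb_x](q)\ge0.
\end{equation}
Thus $E[a_x](q)\le E[a_1](q)=E_w(q)$, and Eq.~\eqref{split} follows from Eq.~\eqref{dust}.

\emph{Step 3: subadditivity.} Let $p_{AB}$ be the diagonal of $\rho_{AB}$ in a product of eigenbases of $\rho_A$ and $\rho_B$. Its marginals $p_A,p_B$ are the spectra of these states. The diagonal is majorized by the spectrum, and $E_w$ is symmetric and concave, so $E_w(\rho_{AB})\le E_w(p_{AB})$.

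Starting from $p_A$, split each nonzero entry $p_A(i)$ in turn according to the conditional distribution $q^{(i)}$ of $B$. Equation \eqref{split} and concavity give
\begin{equation}
E_w(p_{AB})\le E_w(p_A)+\sum_ip_A(i)\,E_w(q^{(i)})\le E_w(p_A)+E_w(p_B).\qedhere
\end{equation}
\end{proof}

Subadditivity implies the polygon inequalities of Qian, Alonso and Eberly \cite{Qian} by a standard argument \cite{Liu}. For a pure state of any number of qudits and any universal $w$,
\begin{equation}
E_w(\rho_1)=E_w(\rho_{2\cdots n})\le\sum_{j=2}^nE_w(\rho_j).
\end{equation}
This applies to $W_\infty$ and to $\det(1+\rho)-2$. Monotonicity in the dimension of $AB$ alone would not suffice in Theorem \ref{th5}. For two maximally mixed qubits, $W_4(\rho_{AB})=9/16$, while $W_4(\rho_A)+W_4(\rho_B)=1/2$.

\section{Conclusion}
We have classified the weighted sums of squared wedge products that are entanglement monotones, in every dimension and for all real weights. For nonnegative weights, monotonicity is decided by $d-2$ linear inequalities, one for each Schmidt rank below $d-1$. The measure $W_d$ saturates all of them and bounds every other wedge monotone from both sides. For two qutrits it is $e_2+3e_3$, which is the optimal replacement for $2e_2+9e_3$. For many parties of unrestricted dimension and nonnegative weights, monotonicity must hold cut by cut, and it implies subadditivity. Our classification covers measures that are linear in the squared volumes. Polynomials that contain products of the $e_k$, and roots of wedge measures, are not covered by it.

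\end{document}
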